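\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\B}{\mathsf B}
\newcommand{\Cc}{\mathsf C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bd}[1]{\|#1\|_{\mathrm{bd}}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[A Lipschitz approximation form of Talagrand's conjecture]{A Lipschitz approximation form of Talagrand's conjecture on the discrete cube}
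\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanisvili, Xie and Zhang proved that the Beckmann boundary of a nonconstant Boolean function satisfies
\[
 \B(f)\gtrsim\Var(f)\sqrt{\log\Big(1+\frac1{\sum_i\Inf_i(f)^2}\Big)}.
\]
We strengthen this to a structure theorem. For every $\Lambda\ge1$ there is a function $g:\{-1,1\}^n\to[-1,1]$ with $\|D_ig\|_\infty\le\Lambda\Inf_i(f)$ for all $i$, with $\sum_i\|D_ig\|_\infty^2\le\Lambda^2\Var(f)$, and with
\[
 \B(f)\gtrsim\Pr[g\ne f]\sqrt{\log(e\Lambda)}.
\]
The rate is optimal. The theorem is a substitute for Friedgut's junta theorem at the square-root exponent, where junta approximation fails. It implies that the sum of squared influences in the first inequality can be replaced by the cost of an optimal coupling of $\{f=1\}$ and $\{f=-1\}$. This cost is never larger, and for an explicit transitive family the replacement gains a factor $\sqrt{\log n}$. We also show that a sequence of Boolean functions, monotone or not, is noise sensitive if and only if its coupling cost tends to zero.
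\end{abstract}

\maketitle

\section{Introduction}

Equip $\Omega_n=\{-1,1\}^n$ with the uniform probability measure, and write $x^{\oplus i}$ for $x$ with its $i$th sign reversed. For $g:\Omega_n\to\R$ set
\[
 D_ig(x)=\frac{g(x)-g(x^{\oplus i})}2,\qquad L=\sum_{i=1}^nD_i .
\]
Given a Boolean function $f:\Omega_n\to\{-1,1\}$, let $A=\{f=1\}$, let $s_f(x)$ be the number of indices $i$ with $f(x)\ne f(x^{\oplus i})$, and put
\[
 h_A=s_f\1_A,\qquad \Inf_i(f)=\E|D_if|,\qquad M(f)=\sum_{i=1}^n\Inf_i(f)^2 .
\]
Seeking a common strengthening of his isoperimetric inequality \cite{Tal93} and the KKL theorem \cite{KKL}, Talagrand \cite{Tal97} conjectured that
\begin{equation}\label{eq:Tal}
 \E\sqrt{h_A}\gtrsim\Var(f)\sqrt{\log\Big(1+\frac1{M(f)}\Big)}.
\end{equation}
Eldan and Gross \cite{EG} proved this with $s_f$ in place of $h_A$. Eldan, Kindler, Lifshitz and Minzer \cite{EKLM} proved \eqref{eq:Tal} itself, and more generally allowed each sensitive edge to be charged to either endpoint.

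The strongest form that we know of on the uniform cube is due to Ivanisvili, Xie and Zhang \cite{IXZ}. They defined the Beckmann boundary
\[
 \B(f)=\inf\big\{\E|V(x)|:\ V:\Omega_n\to\R^n,\ \divg V=Lf\big\},
 \qquad \divg V=2\sum_iD_iV_i,
\]
where $|\cdot|$ is the Euclidean norm. It lies below all the boundaries just mentioned, and \cite[Theorem~1.1]{IXZ} states that
\begin{equation}\label{eq:IXZ}
 \B(f)\gtrsim\Var(f)\sqrt{\log\Big(1+\frac1{M(f)}\Big)}.
\end{equation}
Other recent work carries the Eldan--Gross inequality to biased and weakly dependent measures \cite{IZ,CCZ}, to higher-order influences \cite{HL}, and to the quantum cube \cite{CL}.

The passage from \cite{EG} to \eqref{eq:IXZ} makes the left-hand side smaller and leaves the right-hand side unchanged. That side has two limitations. It sees only the variance of $f$, and the logarithmic gain disappears as soon as $M(f)\gtrsim1$. For the KKL theorem both limitations are removed by Friedgut's theorem \cite{Friedgut}: a function with $\E s_f$ bounded is close to a junta. This remains true if $\E s_f^p$ is bounded for some $p>1/2$ \cite[Theorem~1.5]{EKLM}. At the exponent $p=1/2$ of \eqref{eq:Tal} it is false, as majority shows.

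We prove that a structure theorem does hold at $p=1/2$, even for $\B(f)$, once juntas are replaced by functions with bounded differences. Write
\[
 \bd g=\Big(\sum_{i=1}^n\|D_ig\|_\infty^2\Big)^{1/2}
\]
for the seminorm that governs McDiarmid's inequality.

\begin{theorem}[Lipschitz approximation]\label{thm:main}
Let $f:\Omega_n\to\{-1,1\}$ and $\Lambda\ge1$. There is a function $g:\Omega_n\to[-1,1]$ such that
\begin{equation}\label{eq:admissible}
 \|D_ig\|_\infty\le\Lambda\Inf_i(f)\quad(1\le i\le n),
 \qquad \bd g\le\Lambda\sqrt{\Var(f)},
\end{equation}
and
\begin{equation}\label{eq:main}
 \B(f)\ge\frac1{121}\,\Pr[g\ne f]\,\sqrt{\log(e\Lambda)}.
\end{equation}
\end{theorem}

Thus, after a change on a set of measure $\eps$, the \emph{largest} difference of $f$ in each direction is at most $\exp(C\B(f)^2/\eps^2)$ times its original \emph{average} difference. Smoothing does not immediately give such a statement: the heat semigroup controls $\max_x\sum_i|D_iP_tf(x)|^2$, whereas \eqref{eq:admissible} has the maximum inside the sum.

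Theorem~\ref{thm:main} contains \eqref{eq:IXZ}. Roughly, \eqref{eq:admissible} gives $\Var(g)\le\Lambda^2M(f)$, so for small $M(f)$ the function $g$ is almost constant and must often differ from $f$. A more careful argument improves the right-hand side of \eqref{eq:IXZ}. For nonconstant $f$ define the \emph{coupling cost}
\begin{equation}\label{eq:C-def}
 \Cc(f)=\Var(f)^2\min_{(X,Y)}\sum_{i=1}^n\Pr[X_i\ne Y_i]^2,
\end{equation}
where the minimum is over all couplings in which $X$ is uniform on $A$ and $Y$ is uniform on $A^c$. Transport costs of this kind go back to Marton \cite{Marton}.

\begin{theorem}[Coupling form]\label{thm:coupling}
There is a universal $c>0$ such that every nonconstant Boolean $f$ satisfies $\Cc(f)\le\min\{M(f),\Var(f)\}$ and
\begin{equation}\label{eq:coupling}
 \B(f)\ge c\,\Var(f)\sqrt{\log\Big(1+\frac1{\Cc(f)}\Big)}.
\end{equation}
\end{theorem}

Here is an outline of the proof. We project $f$ in $L^2$ onto the polyhedron $\{|D_i\phi|\le a_i\text{ for all }i\}$. The residual is a sum of Lagrange multipliers, $f-\phi=\sum_iU_i$, whose $L^1$ norms are controlled by complementary slackness. The key point is that the multipliers can be chosen with nonnegative pairwise inner products, so that
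\[
 \sum_i\|U_i\|_2^2\le\|f-\phi\|_2^2 .
\]
With both norms under control, hypercontractivity shows that the residual is nearly orthogonal to the low-degree part of $f$. For suitable weights $a_i$ the error is therefore essentially the Fourier mass of $f$ above degree $c\log\Lambda$. This is done in Section~\ref{sec:poincare}. Section~\ref{sec:proof} combines it with the high-degree estimate of \cite{IXZ}, which is the only lower bound on $\B(f)$ that we use.

Both theorems improve \eqref{eq:IXZ} by an unbounded factor. In Section~\ref{sec:examples} we show that \eqref{eq:main} is optimal up to its constant. We also give a monotone family and a transitive family with $\B(f)\asymp\sqrt{\log n}$ on which the right-hand side of \eqref{eq:IXZ} stays bounded. Theorem~\ref{thm:main} gives the correct order for the first family, and Theorem~\ref{thm:coupling} gives it for the second.

The second part of the paper concerns noise. Benjamini, Kalai and Schramm \cite{BKS} proved that $M(f_k)\to0$ is sufficient for noise sensitivity of a sequence $(f_k)$, and necessary when the functions are monotone. Keller and Kindler \cite{KK} made this quantitative. In Section~\ref{sec:noise} we prove their type of estimate with $\Cc$ in place of $M$, and deduce that, with no monotonicity assumption,
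\[
 (f_k)\text{ is noise sensitive}\quad\Longleftrightarrow\quad\Cc(f_k)\to0.
\]
Likewise, noise stability is equivalent to approximability by functions with bounded differences. Mossel and Neeman \cite{MN} gave a different characterization, through the correlation of random restrictions with half-spaces.

Several ideas in the proof come from earlier work. The positivity of the cross terms adapts an argument of Fei and Ferreira Pinto \cite[Section~5]{FF}, who established it for the directed Laplacian associated with monotonicity. The penalized energy that we minimize is familiar from congested transport \cite{BC}. Samson's estimates for optimal Hamming couplings \cite{Samson} suggested that multipliers with good $L^2$ bounds should exist. The hypercontractive step is that of \cite{KKL}, in a form close to van Handel's martingale argument as presented in \cite{IZ}. Finally, Bansal, Lovett and Sinha \cite{BLS} have recently replaced worst-case weights by averaged ones in a concentration inequality. Their hypothesis is an $\ell_1$ bound on pointwise certificates, which we do not assume.

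\section{Notation and bounded-difference functionals}\label{sec:notation}

We write $\ip gh=\E[gh]$ and $\|\cdot\|_p$ for the $L^p$ norm on $\Omega_n$. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ are universal. The $D_i$ are commuting orthogonal projections, and $D_i\chi_S=\1_{\{i\in S\}}\chi_S$ for the Walsh characters $\chi_S(x)=\prod_{i\in S}x_i$. Put $P_t=e^{-tL}$ and
\[
 W_{\le d}[f]=\sum_{1\le|S|\le d}\widehat f(S)^2,\qquad
 W_{>d}[f]=\sum_{|S|>d}\widehat f(S)^2 .
\]
The truncation of a real number $y$ to $[-r,r]$ is denoted by $[y]_r$.

Since $D_ig$ is $x_i$ times a function of the other variables,
\begin{equation}\label{eq:decay}
 \|P_tD_ig\|_p\le e^{-t}\|D_ig\|_p\qquad(1\le p\le\infty).
\end{equation}
The $(4/3,2)$ hypercontractive inequality \cite[Chapter~9]{OD} and H\"older's inequality give
\begin{equation}\label{eq:hyper}
 \sum_S3^{-|S|}\widehat u(S)^2\le\|u\|_{4/3}^2\le\|u\|_1\|u\|_2 .
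\end{equation}

\subsection{The Beckmann boundary}
We need two facts from \cite[Proposition~2.4 and Corollary~3.3]{IXZ}. Their proofs are repeated in Appendix~\ref{app:high} in order to fix the constant.

\begin{lemma}[High-degree estimate]\label{lem:high}
For Boolean $f$ we have $\B(f)\le\E\sqrt{h_A}$, and
\[
 W_{>d}[f]\le\frac{5\,\B(f)}{\sqrt{d+1}}\qquad(d=0,1,2,\dots).
\]
In particular, $\Var(f)\le5\B(f)$.
\end{lemma}

\subsection{Bounded differences}
For $a\in[0,\infty)^n$ let
\[
 \Lip(a)=\{g:\Omega_n\to\R:\ \|D_ig\|_\infty\le a_i\text{ for all }i\}.
\]
By changing one coordinate at a time, $g\in\Lip(a)$ if and only if
\begin{equation}\label{eq:metric}
 |g(x)-g(y)|\le2\sum_{i:\,x_i\ne y_i}a_i\qquad\text{for all }x,y.
\end{equation}

\begin{lemma}[Basic estimates]\label{lem:basic}
For $g:\Omega_n\to\R$ and Boolean $f$,
\begin{gather}
 \Var(g)\le\sum_S|S|\,\widehat g(S)^2\le\bd g^2,\label{eq:energy}\\
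 \|g-\E g\|_4\le2\bd g,\label{eq:fourth}\\
 |\Cov(f,g)|\le\sqrt{M(f)}\,\bd g .\label{eq:cov}
\end{gather}
\end{lemma}

\begin{proof}
The middle term of \eqref{eq:energy} is $\sum_i\|D_ig\|_2^2$. If $\bd g=1$, McDiarmid's inequality \cite{McD} gives $\Pr[|g-\E g|\ge r]\le2e^{-r^2/2}$. Hence $\E(g-\E g)^4\le\int_0^\infty8r^3e^{-r^2/2}\,\dd r=16$, which is \eqref{eq:fourth}. Finally,
\[
 \Cov(f,g)=\int_0^\infty\sum_i\ip{D_if}{P_tD_ig}\,\dd t,
\]
so \eqref{eq:decay} gives $|\Cov(f,g)|\le\sum_i\Inf_i(f)\|D_ig\|_\infty$. Now apply Cauchy--Schwarz.
\end{proof}

\subsection{The coupling cost}
The following standard duality is proved in Appendix~\ref{app:duality}.

\begin{proposition}[Dual formulation]\label{prop:dual}
For nonconstant Boolean $f$,
\[
 \sqrt{\Cc(f)}=\max\{\Cov(f,g):\ \bd g\le1\}.
\]
\end{proposition}

\begin{proposition}[Hierarchy]\label{prop:hierarchy}
For nonconstant Boolean $f$,
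\[
 \Cc(f)\le M(f),\qquad
 \Cc(f)\le\sum_{S\ne\varnothing}\frac{\widehat f(S)^2}{|S|}\le\Var(f),\qquad
 \Cc(f)\le4\Var(f)^{3/2}.
\]
If $f$ is monotone, then $\Cc(f)=M(f)$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:dual} throughout. The first bound is \eqref{eq:cov}. The second follows from \eqref{eq:energy} and Cauchy--Schwarz on the Fourier side. For the third, a Boolean function has $\|f-\E f\|_1=\|f-\E f\|_2^2=\Var(f)$, and therefore $\|f-\E f\|_{4/3}\le\Var(f)^{3/4}$. Combine this with \eqref{eq:fourth} and H\"older's inequality.

If $f$ is increasing, then $\widehat f(\{i\})=\Inf_i(f)$. The test function $M(f)^{-1/2}\sum_i\Inf_i(f)x_i$ then shows that $\Cc(f)\ge M(f)$.
\end{proof}

\section{The truncated Poincar\'e inequality}\label{sec:poincare}

All functions in this section are real-valued. The next proposition is the main tool of the paper. Its first two assertions are the optimality conditions for a projection. The multipliers in these conditions need not be unique, and we use a penalization to select ones that also satisfy the third.

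\begin{proposition}[Nonnegatively correlated multipliers]\label{prop:mult}
Let $h:\Omega_n\to\R$ and $a\in[0,\infty)^n$, and let $\phi$ be the point of $\Lip(a)$ nearest to $h$ in $L^2$. There are functions $U_1,\dots,U_n$ on $\Omega_n$ such that
\begin{enumerate}
\item[\textup{(i)}] $h-\phi=\sum_iU_i$, and $D_iU_i=U_i$ for every $i$;
\item[\textup{(ii)}] $U_i\,D_i\phi=a_i|U_i|$ pointwise, for every $i$;
\item[\textup{(iii)}] $\ip{U_i}{U_j}\ge0$ for all $i,j$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:two-norms}
 \sum_ia_i\|U_i\|_1=\ip{h-\phi}{\phi},
 \qquad
 \sum_i\|U_i\|_2^2\le\|h-\phi\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $\eta>0$ let $\phi^\eta$ minimize the $C^1$, strictly convex and coercive functional
\[
 u\longmapsto\|h-u\|_2^2+\frac1\eta\sum_i\E\big(|D_iu|-a_i\big)_+^2 .
\]
Comparison with $u=0$ gives $\|h-\phi^\eta\|_2\le\|h\|_2$. Put
\[
 \psi_i(y)=\operatorname{sgn}(y)\,(|y|-a_i)_+,\qquad
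 U_i^\eta=\frac1\eta\,\psi_i(D_i\phi^\eta).
\]
The function $D_i\phi^\eta$ changes sign when $x_i$ is flipped, and $\psi_i$ is odd. Hence $D_iU_i^\eta=U_i^\eta$, and the Euler--Lagrange equation reads
\begin{equation}\label{eq:EL}
 h-\phi^\eta=\sum_iD_iU_i^\eta=\sum_iU_i^\eta .
\end{equation}

Fix $i\ne j$. Because $D_i$ and $D_j$ are self-adjoint and commute,
\[
 \ip{U_i^\eta}{U_j^\eta}=\ip{D_iU_i^\eta}{D_jU_j^\eta}
 =\ip{D_jU_i^\eta}{D_iU_j^\eta}.
\]
Now
\[
 D_jU_i^\eta(x)=\frac1{2\eta}\Big(\psi_i\big(D_i\phi^\eta(x)\big)
 -\psi_i\big(D_i\phi^\eta(x^{\oplus j})\big)\Big),
\]
and $\psi_i$ is nondecreasing. Thus $D_jU_i^\eta(x)=\alpha(x)\,D_jD_i\phi^\eta(x)$ for some $\alpha(x)\ge0$. In the same way, $D_iU_j^\eta(x)=\beta(x)\,D_iD_j\phi^\eta(x)$ with $\beta(x)\ge0$. The two mixed differences coincide, so
\[
 \ip{U_i^\eta}{U_j^\eta}=\E\big[\alpha\beta\,(D_iD_j\phi^\eta)^2\big]\ge0 .
\]
Together with \eqref{eq:EL}, this gives $\sum_i\|U_i^\eta\|_2^2\le\|h-\phi^\eta\|_2^2\le\|h\|_2^2$.

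The space is finite-dimensional, so along some sequence $\eta\to0$ we have $\phi^\eta\to\phi^0$ and $U_i^\eta\to U_i$. Properties (i) and (iii) pass to the limit, with $\phi^0$ in place of $\phi$. Since
\[
 \big(|D_i\phi^\eta|-a_i\big)_+=\eta|U_i^\eta|\longrightarrow0,
\]
we have $\phi^0\in\Lip(a)$. The definition of $\psi_i$ gives $U_i^\eta D_i\phi^\eta\ge a_i|U_i^\eta|$. In the limit this inequality and $|D_i\phi^0|\le a_i$ yield (ii) for $\phi^0$.

For every $u\in\Lip(a)$, properties (i) and (ii) now give
\[
 \ip{h-\phi^0}{u-\phi^0}=\sum_i\E\big[U_iD_iu-a_i|U_i|\big]\le0 .
\]
Hence $\phi^0=\phi$. The identity in \eqref{eq:two-norms} follows from (i) and (ii), and the inequality from (i) and (iii).
\end{proof}

The first consequence reduces to the usual Poincar\'e inequality when $a=0$. It is a Lipschitz counterpart of the directed Poincar\'e inequalities studied in \cite{FP,FF}.

\begin{corollary}[Truncated Poincar\'e inequality]\label{cor:trunc}
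For $h:\Omega_n\to\R$ and $a\in[0,\infty)^n$,
\[
 \min_{\phi\in\Lip(a)}\|h-\phi\|_2^2\le\sum_i\E\big(|D_ih|-a_i\big)_+^2 .
\]
\end{corollary}

\begin{proof}
With $\phi$ and $U_i$ as in Proposition~\ref{prop:mult},
\[
 \|h-\phi\|_2^2=\sum_i\ip{U_i}{D_ih-D_i\phi}
 \le\sum_i\E\big[|U_i|\,(|D_ih|-a_i)_+\big].
\]
Apply Cauchy--Schwarz and \eqref{eq:two-norms}.
\end{proof}

For the main theorem we take weights proportional to the influences of a smoothed version of the function. Define
\[
 b_i(f)=\|D_iP_{\log2}f\|_1 .
\]
By \eqref{eq:decay} and the inequality $k4^{-k}\le1/4$ for integers $k\ge1$,
\begin{equation}\label{eq:b}
 b_i(f)\le\tfrac12\|D_if\|_1,\qquad
 \sum_ib_i(f)^2\le\sum_i\|D_iP_{\log2}f\|_2^2\le\tfrac14\Var(f).
\end{equation}

\begin{theorem}[Spectral approximation]\label{thm:spectral}
Let $f:\Omega_n\to\R$ and $\Lambda>0$. There is $\phi:\Omega_n\to\R$ with $\|D_i\phi\|_\infty\le\Lambda b_i(f)$ for all $i$ such that, for every integer $d\ge0$,
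\begin{equation}\label{eq:spectral}
 \|f-\phi\|_2\le\sqrt{W_{>d}[f]}+\frac{36^d}{8\Lambda}\sqrt{\Var(f)} .
\end{equation}
\end{theorem}

\begin{proof}
Write $u_i=D_iP_{\log2}f$ and $b_i=\|u_i\|_1$. Apply Proposition~\ref{prop:mult} with $h=f$ and $a_i=\Lambda b_i$, and put $R=f-\phi$. Let $f^{\le d}$ be the part of $f$ of degree at most $d$. By the identity in \eqref{eq:two-norms} and property (i),
\begin{equation}\label{eq:start}
 \|R\|_2^2+\Lambda\sum_ib_i\|U_i\|_1=\ip Rf
 \le\|R\|_2\sqrt{W_{>d}[f]}+\sum_i\ip{U_i}{D_if^{\le d}} .
\end{equation}
For $|S|\le d$ we have
\[
 |\widehat{D_if}(S)|=2^{|S|}|\widehat u_i(S)|\le6^d\,3^{-|S|}|\widehat u_i(S)|.
\]
Using Cauchy--Schwarz, then \eqref{eq:hyper} for both $U_i$ and $u_i$, and then the arithmetic--geometric mean inequality, we get
\begin{align*}
 \ip{U_i}{D_if^{\le d}}
 &\le6^d\sum_S3^{-|S|}|\widehat U_i(S)|\,|\widehat u_i(S)|\\
 &\le6^d\big(\|U_i\|_1\|U_i\|_2\big)^{1/2}\big(b_i\|u_i\|_2\big)^{1/2}\\
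 &\le\Lambda b_i\|U_i\|_1+\frac{36^d}{4\Lambda}\|U_i\|_2\|u_i\|_2 .
\end{align*}
When this is inserted in \eqref{eq:start}, the $L^1$ terms cancel. By the inequality in \eqref{eq:two-norms} and by \eqref{eq:b},
\[
 \sum_i\|U_i\|_2\|u_i\|_2\le\tfrac12\|R\|_2\sqrt{\Var(f)} .
\]
Therefore
\[
 \|R\|_2^2\le\|R\|_2\Big(\sqrt{W_{>d}[f]}+\frac{36^d}{8\Lambda}\sqrt{\Var(f)}\Big),
\]
and \eqref{eq:spectral} follows.
\end{proof}

\section{Proof of the Lipschitz approximation theorem}\label{sec:proof}

For Boolean functions, truncation turns closeness in $L^2$ into equality on most of the cube.

\begin{lemma}[Exact agreement]\label{lem:exact}
For Boolean $f$ and $\Lambda>0$ there is $g:\Omega_n\to[-1,1]$ with $\|D_ig\|_\infty\le2\Lambda b_i(f)$ for all $i$ such that, for every integer $d\ge0$,
\[
 \Pr[g\ne f]\le8W_{>d}[f]+\frac{6^{4d}}{8\Lambda^2}\Var(f).
\]
This function satisfies \eqref{eq:admissible}.
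\end{lemma}

\begin{proof}
Take $\phi$ from Theorem~\ref{thm:spectral} and let $g=[2\phi]_1$. Truncation does not increase differences, so $\|D_ig\|_\infty\le2\Lambda b_i(f)$, and \eqref{eq:b} gives \eqref{eq:admissible}. Wherever $|f-\phi|\le1/2$ we have $2\phi f\ge1$ and hence $g=f$. Thus $\Pr[g\ne f]\le4\|f-\phi\|_2^2$, and it remains to square \eqref{eq:spectral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g$ from Lemma~\ref{lem:exact}, and choose the integer $d\ge0$ so that $6^{4d}\le\Lambda<6^{4(d+1)}$. Since $4\log6<8$, we have $\log(e\Lambda)\le9(d+1)$. Lemma~\ref{lem:high} now gives
\[
 \Pr[g\ne f]\le\frac{40\,\B(f)}{\sqrt{d+1}}+\frac{5\,\B(f)}{8\Lambda}
 \le\frac{121\,\B(f)}{\sqrt{\log(e\Lambda)}},
\]
where we also used $\Lambda\ge\sqrt{\log(e\Lambda)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
The upper bounds on $\Cc(f)$ are in Proposition~\ref{prop:hierarchy}. Write $v=\Var(f)$ and $m=\Cc(f)$, and set
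\[
 \Lambda=\max\Big\{1,\ \tfrac12\sqrt{v/m}\Big\}.
\]
We claim that
\begin{equation}\label{eq:claim}
 \B(f)\gtrsim v\sqrt{\log(e\Lambda)}.
\end{equation}
For $\Lambda=1$ this is contained in Lemma~\ref{lem:high}. For $\Lambda>1$ take $g$ from Theorem~\ref{thm:main}. Proposition~\ref{prop:dual} and \eqref{eq:admissible} give $\Cov(f,g)\le\sqrt m\,\Lambda\sqrt v=v/2$. Consequently
\[
 \frac v2\le\Cov(f,f-g)\le\sqrt v\,\|f-g\|_2\le2\sqrt{v\Pr[g\ne f]} .
\]
So $\Pr[g\ne f]\ge v/16$, and \eqref{eq:claim} follows from \eqref{eq:main}.

By Proposition~\ref{prop:hierarchy}, $m^2\le16v^3$. Hence $1/m\le16(v/m)^3\le2^{10}\Lambda^6$, and
\[
 \log(1+1/m)\le7\log(e\Lambda).
\]
Together with \eqref{eq:claim}, this proves \eqref{eq:coupling}.
\end{proof}

In geometric terms, Theorem~\ref{thm:main} says that deleting a small set leaves a gap between $A$ and its complement. We call $f$ \emph{transitive} if it is invariant under a transitive group of permutations of the coordinates.

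\begin{corollary}[Separation by a margin]\label{cor:margin}
Let $f$ be Boolean, let $0<\eps<1$, and put $\Lambda=\exp(121^2\B(f)^2/\eps^2)$. There is a set $G\subset\Omega_n$ of measure at least $1-\eps$ such that
\[
 \sum_{i:\,x_i\ne y_i}\Inf_i(f)\ge\frac1\Lambda
 \qquad\text{for all }x\in G\cap A,\ y\in G\setminus A.
\]
If $f$ is transitive, then all such $x$ and $y$ differ in at least $\sqrt n/\Lambda$ coordinates.
\end{corollary}

\begin{proof}
Let $G=\{g=f\}$, with $g$ as in the proof of Theorem~\ref{thm:main}. For $x,y$ as in the statement, $g(x)-g(y)=2$. So \eqref{eq:metric} gives
\[
 1\le\Lambda\sum_{i:\,x_i\ne y_i}2b_i(f).
\]
By \eqref{eq:b}, $2b_i(f)\le\Inf_i(f)$. In the transitive case the $b_i(f)$ are all equal, and \eqref{eq:b} also gives $2b_i(f)\le n^{-1/2}$.
\end{proof}

\section{Sharpness and comparison examples}\label{sec:examples}

Both examples are built from tribes. Throughout this section $w$ is a sufficiently large integer. Split $N=w\lfloor2^w\log2\rfloor$ coordinates into blocks of size $w$. Let $\tau=1$ if some block consists entirely of ones, and $\tau=-1$ otherwise. Then
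\[
 \Pr[\tau=-1]=(1-2^{-w})^{N/w}=\tfrac12+O(2^{-w}),
 \qquad \Inf_i(\tau)\le2^{1-w},
\]
and $s_\tau\le w$ on $\{\tau=1\}$. Put $\delta=2\sqrt w\,2^{-w/2}$. We have $M(\tau)\le\delta^2$ and $|\E\tau|\le\delta$, so \eqref{eq:cov} gives
\begin{equation}\label{eq:tribes}
 |\E[\tau F]|\le\delta\big(\bd F+\|F\|_1\big)\qquad\text{for all }F:\Omega_N\to\R.
\end{equation}

\subsection{The approximation rate is optimal}

\begin{proposition}[Sharpness]\label{prop:sharp}
For every integer $0\le k\le w$ there is a monotone Boolean function $f$ on $\Omega_{N+k}$ with $\B(f)\le2^{-k}\sqrt{2w}$ such that
\[
 \Pr[g\ne f]\ge2^{-k-2}
\]
whenever $g:\Omega_{N+k}\to[-1,1]$ satisfies $\bd g\le2^{w/4}$.
\end{proposition}

\begin{proof}
Let $f(x,z)=\tau(x)$ if $z_1=\dots=z_k=1$, and $f(x,z)=-1$ otherwise. The set $A$ has measure at most $2^{-k}$, and $h_A\le w+k\le2w$. The bound on $\B(f)$ follows from Lemma~\ref{lem:high}.

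Let $g_1$ be the restriction of $g$ to $z=(1,\dots,1)$. By \eqref{eq:tribes}, $\E[\tau g_1]\le\delta(2^{w/4}+1)\le1/2$. Hence
\[
 \tfrac12\le\E[\tau(\tau-g_1)]\le2\Pr[g_1\ne\tau].
\]
The subcube $z=(1,\dots,1)$ has measure $2^{-k}$, which completes the proof.
\end{proof}

With $\Lambda=2^{w/4}$, every $g:\Omega_{N+k}\to[-1,1]$ satisfying \eqref{eq:admissible} therefore obeys the reverse of \eqref{eq:main}, up to a universal constant. In other words, for $\B(f)\le K$ and error $\eps$, the size $\exp(CK^2/\eps^2)$ is optimal, apart from the value of $C$, in the range $K\gg\eps\sqrt{\log(e/\eps)}$. Outside that range, Theorem~\ref{thm:coupling} forces $\Var(f)\lesssim\eps$, so $f$ is already within $O(\eps)$ of a constant.

The case $k=1$ separates Theorem~\ref{thm:main} from \eqref{eq:IXZ} within the class of monotone functions. Here $z_1$ has influence close to $1/2$, so the right-hand side of \eqref{eq:IXZ} is bounded. Theorem~\ref{thm:main} gives $\B(f)\gtrsim\sqrt w\asymp\sqrt{\log N}$, which is the true order.

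\subsection{An unbounded separation from squared influences}
The last example had one exceptional coordinate. In the next one all coordinates play the same role.

\begin{proposition}[Transitive separation]\label{prop:sep}
There is a transitive Boolean function $f$ on $\Omega_N$ with
\[
 \Var(f)\asymp1,\qquad M(f)\asymp1,\qquad \Cc(f)\le N^{-1/5},
 \qquad \B(f)\asymp\sqrt{\log N}.
\]
\end{proposition}

\begin{proof}
Put $\sigma(x)=N^{-1/2}\sum_ix_i$. Let $\Maj=1$ if $\sigma\ge0$ and $\Maj=-1$ otherwise, and define $f=\tau\cdot\Maj$. The symmetries of $\tau$ act transitively and preserve $\Maj$. The standard binomial estimates give $\Inf_i(\Maj)\asymp N^{-1/2}$ and $\E\sqrt{s_{\Maj}}\lesssim1$. Also,
\[
 |\Inf_i(f)-\Inf_i(\Maj)|\le\Inf_i(\tau)\le2w/N,
\]
so $M(f)\asymp1$. Since $s_f\le s_{\Maj}+s_\tau$ and $\E s_\tau\le2w$, Lemma~\ref{lem:high} gives $\B(f)\lesssim\sqrt w\asymp\sqrt{\log N}$.

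Let $u=[\sigma/\sqrt\delta]_1$. Then
\[
 \bd u\le\delta^{-1/2},\qquad
 \|\Maj-u\|_2^2\le\Pr[|\sigma|<\sqrt\delta]\lesssim\sqrt\delta+N^{-1/2}\lesssim\sqrt\delta .
\]
By \eqref{eq:tribes}, $|\E f|\le\|\Maj-u\|_1+|\E[\tau u]|\lesssim\delta^{1/4}$. Thus $\Var(f)\asymp1$.

Now suppose that $\E g=0$ and $\bd g\le1$, so that $\|g\|_2\le1$ by \eqref{eq:energy}. Put $r=\delta^{-1/4}$ and $\tilde g=[g]_r$. Then
\[
 \|g-\tilde g\|_1\le\frac1r,\qquad \|u\tilde g\|_1\le1,\qquad
 \bd{u\tilde g}\le\bd{\tilde g}+r\bd u\le1+\delta^{-3/4}.
\]
Using \eqref{eq:tribes} once more,
\[
 |\E[fg]|\le\|\Maj-u\|_2+\|g-\tilde g\|_1+|\E[\tau u\tilde g]|\lesssim\delta^{1/4}.
\]
Proposition~\ref{prop:dual} gives $\Cc(f)\lesssim\delta^{1/2}$, and hence $\Cc(f)\le N^{-1/5}$ for large $w$. The lower bound $\B(f)\gtrsim\sqrt{\log N}$ now follows from Theorem~\ref{thm:coupling}.
\end{proof}

\subsection{Summary of comparisons}
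Let $\Delta_\Lambda(f)$ be the least value of $\Pr[g\ne f]$ over all $g:\Omega_n\to[-1,1]$ satisfying \eqref{eq:admissible}. We have proved that
\[
 \text{Theorem~\ref{thm:main}}\ \Longrightarrow\ \eqref{eq:coupling}\ \Longrightarrow\ \eqref{eq:IXZ},
\]
where Theorem~\ref{thm:main} is read as the bound $\B(f)\gtrsim\sup_{\Lambda\ge1}\Delta_\Lambda(f)\sqrt{\log(e\Lambda)}$ and the first implication also uses $\Var(f)\lesssim\B(f)$. Each implication can lose a factor $\sqrt{\log n}$. For the first, take $k=1$ in Proposition~\ref{prop:sharp}, where monotonicity gives $\Cc(f)=M(f)\asymp1$. For the second, use Proposition~\ref{prop:sep}.

\section{Noise sensitivity and noise stability}\label{sec:noise}

A sequence of Boolean functions $(f_k)$ is \emph{noise sensitive} if $\Var(P_tf_k)\to0$ for every $t>0$. Equivalently, $W_{\le d}[f_k]\to0$ for every $d$. A family $\mathcal F$ is \emph{uniformly noise stable} if $\sup_{f\in\mathcal F}\ip f{(I-P_t)f}\to0$ as $t\to0$. Equivalently, $\sup_{f\in\mathcal F}W_{>d}[f]\to0$ as $d\to\infty$. Both notions are from \cite{BKS}.

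\begin{theorem}[Coupling criterion]\label{thm:BKS}
For every nonconstant Boolean $f$ and every integer $d\ge1$,
\begin{equation}\label{eq:BKS}
 \Cc(f)-\frac1{d+1}\le W_{\le d}[f]\le\frac{36^d}4\sqrt{\Cc(f)\Var(f)} .
\end{equation}
Consequently, a sequence $(f_k)$ of nonconstant Boolean functions is noise sensitive if and only if $\Cc(f_k)\to0$.
\end{theorem}

\begin{proof}
The left inequality follows from the second bound in Proposition~\ref{prop:hierarchy}. For the right one, let $h=\sum_{1\le|S|\le d}\widehat f(S)\chi_S$, and assume $h\ne0$. Theorem~\ref{thm:spectral} and \eqref{eq:b}, applied to $h$, give for each $\Lambda>0$ a function $\phi$ with
\[
 \bd\phi\le\frac\Lambda2\|h\|_2,\qquad \|h-\phi\|_2\le\frac{36^d}{8\Lambda}\|h\|_2 .
\]
By Proposition~\ref{prop:dual},
\[
 \|h\|_2^2=\Cov(f,\phi)+\Cov(f,h-\phi)
 \le\Big(\frac\Lambda2\sqrt{\Cc(f)}+\frac{36^d}{8\Lambda}\sqrt{\Var(f)}\Big)\|h\|_2 .
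\]
Minimizing over $\Lambda$ yields $\|h\|_2\le\frac12\,6^d(\Cc(f)\Var(f))^{1/4}$, as required. The last assertion follows by letting first $k$ and then $d$ tend to infinity.
\end{proof}

If $36^d\le\Cc(f)^{-1/4}$, then \eqref{eq:BKS} gives $W_{\le d}[f]\le\Cc(f)^{1/4}$. Up to the values of the constants, this is the Keller--Kindler bound with $M(f)$ replaced by the smaller quantity $\Cc(f)$.

\begin{theorem}[Structure of noise stable families]\label{thm:stable}
A family $\mathcal F$ of Boolean functions is uniformly noise stable if and only if the following holds. For every $\eps>0$ there is $K<\infty$ such that each $f\in\mathcal F$ agrees, outside a set of measure at most $\eps$, with a $[-1,1]$-valued function $g$ satisfying $\bd g\le K$.
\end{theorem}

\begin{proof}
If $\mathcal F$ is uniformly noise stable, choose $d$ with $W_{>d}[f]\le\eps/16$ for all $f\in\mathcal F$. Then apply Lemma~\ref{lem:exact} with $\Lambda=36^d/\sqrt\eps$. Conversely, if such a $g$ exists, then \eqref{eq:energy} gives
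\[
 \sqrt{W_{>d}[f]}\le\|f-g\|_2+\sqrt{W_{>d}[g]}\le2\sqrt\eps+\frac K{\sqrt{d+1}} .
\]
Let $d\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Relation to junta theorems}\label{sec:junta}

Theorem~\ref{thm:spectral} also contains Friedgut's theorem, and the derivation shows what changes at the square-root exponent. Let $f$ be nonconstant and Boolean, with total influence $I=\E s_f$, and let $0<\eps<1$. Take $d=\lfloor I/\eps\rfloor$ and $\Lambda=36^d/\sqrt\eps$. Since $W_{>d}[f]\le I/(d+1)\le\eps$, we obtain $\phi$ with
\[
 \|f-\phi\|_2\le2\sqrt\eps,\qquad \|D_i\phi\|_\infty\le\Lambda\Inf_i(f).
\]
Let $J$ be the set of coordinates with $\Inf_i(f)\ge\eps/(\Lambda^2I)$. Then
\[
 \big\|\phi-\E[\phi\mid x_J]\big\|_2^2\le\sum_{i\notin J}\|D_i\phi\|_2^2
 \le\Lambda^2\sum_{i\notin J}\Inf_i(f)^2\le\eps,
\]
while $|J|\le\Lambda^2I^2/\eps\le e^{CI/\eps}$. So $f$ is within $3\sqrt\eps$ in $L^2$ of a function of $e^{CI/\eps}$ coordinates.

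This argument has two steps. The first replaces $f$ by a Lipschitz function. The second discards the small Lipschitz constants, which is possible because a bound on their $\ell_1$ norm makes their $\ell_2$ tail small. A bound on $\B(f)$ controls these constants only in $\ell_2$. The second step then fails, as it must for majority, where they are all of order $n^{-1/2}$. Theorem~\ref{thm:main} shows that the first step survives.

\appendix

\section{Standard analytic and duality ingredients}

\subsection{The high-degree estimate}\label{app:high}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
The argument is that of \cite{IXZ}. The field $V_i=\1_A|D_if|$ satisfies $2D_iV_i=D_if$ and $|V|=\sqrt{h_A}$, which proves the first assertion.

For the second we use the reverse Poincar\'e inequality \cite[Lemma~3.1]{IXZ}, a consequence of \cite[Lemma~2.1]{IVHV}: if $|f|\le1$, then
\[
 \sum_i\big(D_iP_sf(x)\big)^2\le\frac1{e^{2s}-1}\le\frac1{2s}
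 \qquad(x\in\Omega_n,\ s>0).
\]
Whenever $\divg V=Lf$, it follows that
\[
 \ip f{(I-P_t)f}=\int_0^t\ip{Lf}{P_sf}\,\dd s
 =2\int_0^t\sum_i\ip{V_i}{D_iP_sf}\,\dd s\le2\sqrt{2t}\;\E|V| .
\]
At $t=1/(d+1)$ the left-hand side is at least $(1-e^{-1})W_{>d}[f]$. Take the infimum over $V$ and note that $2\sqrt2/(1-e^{-1})<5$.
\end{proof}

\subsection{Duality for the coupling cost}\label{app:duality}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
If $X$ is uniform on $A$ and $Y$ is uniform on $A^c$, then
\[
 \Cov(f,g)=\tfrac12\Var(f)\big(\E g(X)-\E g(Y)\big).
\]
Fix $a\in[0,\infty)^n$. By \eqref{eq:metric}, $g\in\Lip(a)$ exactly when $g/2$ is $1$-Lipschitz for the pseudometric $\sum_ia_i\1_{\{x_i\ne y_i\}}$. Kantorovich--Rubinstein duality on the finite set $\Omega_n$ therefore gives
\[
 \max_{g\in\Lip(a)}\Cov(f,g)=\Var(f)\min_{(X,Y)}\sum_ia_i\Pr[X_i\ne Y_i].
\]
Now maximize over $a\ge0$ with $|a|\le1$. The left-hand side becomes the maximum over $\bd g\le1$. On the right, the sum is bilinear in $a$ and in the law of $(X,Y)$, and both range over compact convex sets. The minimax theorem allows us to exchange the maximum and the minimum, and the result is $\sqrt{\Cc(f)}$.
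\end{proof}

\end{document}
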